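\documentclass{llncs}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{lemm}{Lemma}
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{corr}[lemm]{Corollary}
\newtheorem{prop}{Proposition}

\newcommand*\g[1]{\mathcal G_{#1}}
\newcommand*\MTh{\mathrm{MTh}}
\newcommand*\w{\omega}
\newcommand*\e{{\varepsilon_0}}
\newcommand*\ck{{\omega_1^{\mathrm{CK}}}}
\newcommand*\tw[1]{\omega{\Uparrow}#1}
\newcommand*\st[1]{\langle #1\rangle}

\title{Covering graphs beyond $\e$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The covering graph of an ordinal records successors and fundamental
sequences. Braud showed that below $\e$ each of these graphs is
identified by a monadic sentence and has a decidable monadic theory. We
find the exact range of both properties. With suitable sequences,
identification holds up to any given countable ordinal and decidability
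holds for all computable ordinals. No choice of sequences goes further.
With the standard sequences, decidability stops exactly at $\e$. Braud's
conjecture that two covering graphs must eventually have the same theory
is false on every countable domain. On the domain $\w_1$, it is false in
$L$ and equiconsistent with a Mahlo cardinal.
\end{abstract}

The monadic second-order theory of a countable ordinal is decidable, but
from $\w^\w$ on it does not determine the ordinal \cite{buchi,shelah}.
Braud \cite{braud} therefore enriched an ordinal $\alpha$ with
fundamental sequences, and called the result the covering graph
$\g\alpha$. For the standard sequences and $\alpha<\e$, he proved two
things. First, a monadic sentence singles out $\g\alpha$, so that the
theories of these graphs are pairwise distinct \cite[Th.~7]{braud}.
Second, $\g\alpha$ lies in the pushdown hierarchy, so that its theory is
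decidable. He conjectured that for larger ordinals the theories cease to
be distinct, whatever sequences are chosen.

This paper determines how far both results extend.
Section~\ref{names} shows that the theories stay distinct under a mild
condition on the sequences. Section~\ref{build} contains the main
construction. On any countable ordinal, it gives fundamental sequences
for which every covering graph is identified by one sentence, and every
covering graph below the Church--Kleene ordinal $\ck$ has a decidable
theory. The first range is optimal because there are countably many
sentences. Section~\ref{optimal} proves that the second is optimal too,
with no hypothesis on the sequences.

These sequences are not the standard ones, and Section~\ref{standard}
shows that they cannot be. The standard graph $\g\e$ has an undecidable
theory, of Turing degree $\mathbf 0''$, and all its extensions to larger
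ordinals are undecidable as well. Identification, on the other hand, can
be obtained while keeping the standard sequences below $\e$.
Section~\ref{all} treats the remaining reading of Braud's conjecture, in
which all countable limit ordinals receive a sequence. This statement
fails in the constructible universe, and has exactly the consistency
strength of a Mahlo cardinal.

The closest later work concerns the pushdown hierarchy. Braud and
Carayol \cite{bc} located ordinals exactly in it and proved that $\e$ is
outside, so the method of \cite{braud} cannot reach $\e$. Pakhomov
\cite{pakhomov} equipped every well-order of the hierarchy with
fundamental sequences having the Bachmann property, without leaving the
hierarchy. Beklemishev and Pakhomov \cite{bp} examined decidable monadic
theories as a source of natural ordinal notations. They noted that such
a theory only defines computable ordinals when all elements are named.
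We know of no earlier system of fundamental sequences with a decidable
monadic theory on an ordinal $\geq\e$. Techniques taken from elsewhere
are credited where they are used.

\section{Definitions}

\subsection{Ordinals and graphs}

A \emph{system} on an ordinal $\Lambda\leq\w_1$ gives each limit
$\lambda<\Lambda$ a strictly increasing sequence $(\lambda[n])_{n<\w}$
with supremum $\lambda$. We write $u\prec v$ if $v=u+1$ or if $u=v[n]$
for some $n$. For $0<\alpha\leq\Lambda$, the \emph{covering graph}
$\g\alpha$ has the ordinals below $\alpha$ as vertices and $\prec$ as
arcs. The index of a covering graph is always understood to be non-zero.
A system is \emph{crossing-free} if there are no $u<u'<v<v'$ with
$u\prec v$ and $u'\prec v'$. This is a form of the Bachmann property.

A sum $\beta+\w^\gamma$ is \emph{normal} if $\w^\gamma$ is the last term
of its Cantor normal form and $\beta$ is the sum of the other terms.
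Lowering $\gamma$ keeps the sum normal. The \emph{standard} system on
$\e$ is defined on normal sums by
\[
(\beta+\w^{\delta+1})[k]=\beta+\w^\delta\cdot(k+1),\qquad
(\beta+\w^\gamma)[k]=\beta+\w^{\gamma[k]}\quad(\gamma\text{ limit}).
\]
The \emph{towers} are the ordinals $\tw0=1$ and
$\tw{(n+1)}=\w^{\tw n}$. The least ordinal which is not the order type
of a computable well-order is $\ck$.

\subsection{Logic}

In any system, an induction on the larger ordinal shows that $<$ is the
transitive closure of $\prec$. The order is thus definable in monadic
logic, and even in \emph{weak} monadic logic, where set variables range
over finite sets. We include it in the signature. For fixed $k$, the map
$y\mapsto y[k]$ is then first-order definable. Finiteness of a set is
expressible in monadic logic, as in any well-order.

The monadic theory of $G$ is written $\MTh(G)$. Given a system on
$\Lambda$, we say that $\g\alpha$ is \emph{identified} if some monadic
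sentence holds in $\g\alpha$ and in no other $\g\beta$ with
$\beta\leq\Lambda$. We use the following known results.

\begin{prop}[{\cite[Lemmas 2, 5, 6, 9, 10]{braud}}]\label{known}
The standard system is crossing-free. For $\alpha<\e$, some monadic
sentence holds in $\g\alpha$ and in no $\g\beta$ with $\beta<\alpha$,
and $\MTh(\g\alpha)$ is decidable. For $\alpha=\tw n$, the decision
procedure is uniform in $n$.
\end{prop}

The uniformity holds because $\g{\tw n}$ is obtained by iterating the
treegraph operation and one fixed interpretation, both of which reduce
theories effectively \cite{wal}.

The \emph{ordered sum} of a sequence of ordered relational structures
$M_i$ is their disjoint union, with $M_i$ placed below $M_j$ for $i<j$.

\begin{prop}[\cite{shelah}]\label{sum}
From a monadic sentence $\varphi$, one can compute an integer $k$ and a
monadic sentence $\psi$ such that an ordered sum of length at most $\w$
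satisfies $\varphi$ iff the word formed by the theories of quantifier
rank $k$ of the summands satisfies $\psi$.
\end{prop}

\section{Naming vertices}\label{names}

Call a system \emph{separated} if for each limit $\lambda$ there is $k$
such that no limit $\mu<\lambda$ has $\mu[i]=\lambda[i]$ for all
$i\leq k$.

A crossing-free system is separated with $k=1$, since otherwise the arcs
$\lambda[0]\prec\mu$ and $\lambda[1]\prec\lambda$ would cross. A system
is separated with $k=2$ if $\lambda[2]<\mu<\lambda$ implies
$\lambda[2]\leq\mu[1]$ for limit $\mu$. The latter condition holds for
Buchholz's system on the Bachmann--Howard ordinal
\cite[Th.~8.1]{fdw}.

\begin{lemm}\label{name}
In a separated system on $\Lambda$, each $\xi<\Lambda$ has a first-order
formula $\nu_\xi(x)$ which, in every $\g\alpha$, defines $\xi$ if
$\xi<\alpha$ and holds of no vertex otherwise.
\end{lemm}

\begin{proof}
We use induction on $\xi$. Zero and successors are immediate. For a
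limit $\xi$, take $k$ as in the definition, and say that $x$ is the
least limit vertex such that $\nu_{\xi[i]}(x[i])$ holds for all
$i\leq k$. No vertex below $\xi$ has this property, and $\xi$ has it
whenever it is a vertex.
\qed\end{proof}

For $\alpha<\beta$, the sentence $\exists x\,\nu_\alpha(x)$ is true in
$\g\beta$ and false in $\g\alpha$.

\begin{corr}\label{distinct}
In a separated system, the covering graphs have pairwise distinct
first-order theories.
\end{corr}

This argument does not identify $\g\alpha$ when $\alpha$ is a limit,
since infinitely many smaller graphs must be excluded at once. Nor does
it give decidability. The next section obtains both.

\section{Building decidable covering graphs}\label{build}

\subsection{Blocks}

A \emph{block} of \emph{length} $\beta$, where $0<\beta<\w_1$, is the
graph $\g{\beta+1}$ of some crossing-free system, with constants for its
\emph{bottom} $0$ and its \emph{top} $\beta$. Blocks are taken up to
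isomorphism, and $I$ is the block of length 1. We use three operations.
\begin{itemize}
\item The product $BC$ glues the top of $B$ to the bottom of $C$.
\item If the top of $B$ is a limit, $B^+$ is obtained by adding the arc
  from the bottom to the top, if it is absent. Otherwise $B^+=B$.
\item The block $\lim_nB_n$ glues $B_0,B_1,\dots$ in this order and adds
  a new top. The fundamental sequence of this top consists of the
  bottoms of the $B_n$.
\end{itemize}
The results are crossing-free, because every new arc ends at the top and
no old arc passes over its source.

We write $B^\w$ for $\lim(B,B,\dots)$. A block is \emph{regular} if it
is given by a finite term built from $I$ with products, $B^+$ and
$B^\w$. Its length is then less than $\w^\w$. Since
\[
\lim(B_0,B_1,\dots)=\bigl(B_0\,\lim(B_1,B_2,\dots)\bigr)^+,
\]
the limit of an eventually constant sequence of regular blocks is
regular.

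Let $B\equiv_kC$ mean that $B$ and $C$ satisfy the same monadic
sentences of quantifier rank at most $k+2$. This equivalence has finitely
many classes. The next lemma is a routine use of the composition method,
and is proved in the appendix.

\begin{lemm}\label{comp}
Each $\equiv_k$ is a congruence for the three operations. From decision
procedures for $\MTh(B)$ and $\MTh(C)$, one effectively obtains
procedures for $BC$, $B^+$ and $B^\w$. In particular, the theory of a
regular block is decidable uniformly in its term.
\end{lemm}

We now find contexts which hide a block from all sentences of a given
rank. The sequence $(E_k)$ adapts the construction, due to Reilly and
Zhang \cite{rz} and to Almeida and Volkov \cite{av}, of an idempotent in
the minimal ideal of a free profinite semigroup.

\begin{lemm}\label{absorb}
One can compute regular blocks $E_k$ and integers $N_k\geq1$ such that
\begin{enumerate}
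\item $(E_kBE_k)^{N_k}\equiv_kE_k$ whenever $B$ is
  $\equiv_k$-equivalent to a regular block;
\item $E_n\equiv_kE_k$ for all $n\geq k$.
\end{enumerate}
\end{lemm}

\begin{proof}
The $\equiv_k$-classes of regular blocks form a finite semigroup $S_k$.
By Lemma~\ref{comp}, we can compute a representative of each class:
start from $I$, and apply products, $B^+$ and $B^\w$ to representatives
until no new class appears. Let $Z_k$ be the product of all these
representatives, and put
\[
N_k=|S_k|!,\qquad E_{-1}=I,\qquad E_k=(E_{k-1}Z_kE_{k-1})^{N_k}.
\]
Fix $k$, and write $S=S_k$. The class $e$ of $E_k$ is idempotent. Let
$s\in S$, let $N$ be a positive multiple of $N_k$, and put $f=(ese)^N$.
Then $f$ is idempotent and $ef=fe=f$.

A representative of $f$ occurs in $Z_k$, so $e=afb$ for some
$a,b\in S$. Hence $|eS|\leq|fbS|\leq|fS|$. As $fS=efS\subseteq eS$, we
get $eS=fS$. Thus $e\in fS$, which gives $fe=e$, and so $f=e$. This
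proves~1. Since $N_{k+1}$ is a multiple of $N_k$, it also gives
$E_{k+1}\equiv_kE_k$, and 2 follows.
\qed\end{proof}

\subsection{Blocks from trees}

Put $W(X)=(I\,X\,I^\w)^+$. The bottom of this block has exactly two
out-neighbours, its successor and the top. Given a well-founded tree
$T\subseteq\w^{<\w}$, define blocks $A_s$ for $s\in\w^{<\w}$ by
\[
A_s=I\quad(s\notin T),\qquad
A_s=\lim_n W\bigl((E_n\,A_{sn}\,E_n)^{N_n}\bigr)\quad(s\in T).
\]
Let $A(T)$ be the block at the root. For $s\in T$, the block $A_s$ is
longer than each $A_{sn}$. So the length of $A(T)$ is at least the rank
of $T$.

A sentence of given rank sees only finitely many children of each node.
This allows an argument in the spirit of the contraction method of Elgot
and Rabin \cite{er}.

\begin{lemm}\label{tree}
If $T$ is a computable well-founded tree, then $\MTh(A(T))$ is
decidable.
\end{lemm}

\begin{proof}
Define regular blocks $R_{s,k}$ by $R_{s,k}=I$ for $s\notin T$, and
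otherwise by
\[
R_{s,k}=\lim\bigl(W_0,\dots,W_{k-1},W(E_k),W(E_k),\dots\bigr),\qquad
W_n=W\bigl((E_nR_{sn,k}E_n)^{N_n}\bigr).
\]
The recursion branches finitely and $T$ is well-founded, so it
terminates and computes a term for $R_{s,k}$.

We prove $A_s\equiv_kR_{s,k}$ by induction on the tree, for all $k$ at
once. Let $s\in T$. For $n<k$, the $n$-th arguments of the two limits
are $\equiv_k$-equivalent because $A_{sn}\equiv_kR_{sn,k}$. For
$n\geq k$, we have $A_{sn}\equiv_nR_{sn,n}$, so Lemma~\ref{absorb} gives
\[
(E_nA_{sn}E_n)^{N_n}\equiv_nE_n\equiv_kE_k .
\]
Lemma~\ref{comp} completes the induction. A sentence of rank at most $k$
can therefore be decided in $R_{s,k}$, where $s$ is the root.
\qed\end{proof}

\begin{theo}\label{main}
On every countable ordinal $\Lambda$ there is a crossing-free system
such that, for every $\alpha\leq\Lambda$,
\begin{enumerate}
\item $\g\alpha$ is identified by a monadic sentence;
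\item if $\alpha<\ck$, then $\MTh(\g\alpha)$ is decidable.
\end{enumerate}
\end{theo}

\begin{proof}
The descending sequences of a well-order form a tree whose rank is the
order type. So we may choose computable well-founded trees
$T_0,T_1,\dots$ with ranks cofinal in $\ck$, and a well-founded tree $T$
of rank at least $\Lambda$. No effectivity is required of these choices.
Let
\[
B=\bigl(\lim_nW(A(T_n))\bigr)\,A(T).
\]
Every $\alpha\leq\Lambda$ is a vertex of $B$. We take the restriction to
$\Lambda$ of the system of $B$.

If $\alpha<\ck$, then $\alpha$ is a vertex of an initial block
$W(A(T_0))\cdots W(A(T_n))$. This block has a decidable theory by
Lemmas~\ref{comp} and~\ref{tree}, and $\g\alpha$ is its part below the
vertex defined by $\nu_\alpha$. This proves~2.

For 1, note that $B$ is assembled from regular blocks by a well-founded
nesting of the three operations. Outside these regular blocks, every
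limit has the form $\lim_nW(X_n)$. By induction on the nesting, each
vertex $\alpha>0$ falls under one of two cases.

In the first case, $\alpha$ lies in a copy of a regular block and is not
its bottom $\xi$. Then $\alpha=\xi+\rho$ with $0<\rho<\w^\w$. Among
well-orders, having a given order type below $\w^\w$ is a first-order
property. The required sentence says that some $x$ satisfies $\nu_\xi$
and that the vertices $\geq x$ have order type $\rho$.

In the second case, $\alpha$ is the top of a copy of $\lim_nW(X_n)$. Let
$\xi_n$ be the bottom of $W(X_n)$ in this copy. Operations applied to
blocks containing the copy only add arcs with targets $\geq\alpha$. So
the out-neighbours of $\xi_n$ below $\alpha$ are exactly $\xi_n+1$ and
$\xi_{n+1}$. In any $\g\beta$, let $D$ be the least set which contains
the vertices satisfying $\nu_{\xi_0}$ and is closed under taking the
second smallest out-neighbour, when it exists. This is a monadic
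definition, and $D=\{\xi_n\mid\xi_n<\beta\}$. The sentence ``every
vertex is strictly below an element of $D$'' holds for $\beta=\alpha$.
It fails for $\beta<\alpha$ because $D$ is finite, and for
$\beta>\alpha$ because of the vertex $\alpha$.
\qed\end{proof}

\section{Optimality of the Church--Kleene bound}\label{optimal}

In this section the system is arbitrary, so Lemma~\ref{name} is not
available. We show that decidability alone forces the vertices to have
names.

\begin{lemm}\label{dicho}
For any system, if some vertex of $\g\alpha$ is not first-order
definable in $\g\alpha$, then $\MTh(\g\alpha)$ is undecidable.
\end{lemm}

\begin{proof}
Here ``definable'' means first-order definable without parameters. The
in-neighbours of a definable vertex are definable, so the definable
vertices form an initial segment. Let $\delta<\alpha$ be the least
undefinable vertex. It is a limit. Call a set \emph{unbounded} if it has
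elements strictly above every vertex. Then
\begin{equation}\label{unb}
\text{every definable set containing $\delta$ is unbounded,}
\end{equation}
for otherwise its least upper bound would be a definable vertex
$\geq\delta$.

For a finite set $F$ of vertices, write $v\sim_Fw$ if $v$ and $w$ have
the same in-neighbours in $F$. Let $c(F)$ be the number of unbounded
classes. If $F\subseteq\delta$, all classes are definable. We claim that
$c$ takes arbitrarily large values.

Suppose not. Choose a finite $F\subseteq\delta$ with $c(F)$ maximal, and
let $X$ be the class of $\delta$. For $u<\delta$, the sets
$\{v\in X\mid u\prec v\}$ and $\{v\in X\mid u\not\prec v\}$ are not both
unbounded, or we would have $c(F\cup\{u\})>c(F)$. By~\eqref{unb}, the one
containing $\delta$ is unbounded. Hence the definable set
\[
D=\bigl\{u\mid\{v\in X\mid u\prec v\}\text{ is unbounded}\bigr\}
\]
satisfies $D\cap\delta=\{\delta[n]\mid n<\w\}$. So $\delta$ is the least
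vertex $v$ such that $D\cap v$ is non-empty and has no maximum. This
defines $\delta$, a contradiction.

Now any finite sets $F,V,P,Q$ with $V\neq\emptyset$ define a directed
graph on $V$. It has an arc from $v$ to $w$ iff there is $p\in P$ such
that $p\sim_Fv$ and the least element of $Q$ above $p$ exists and is
$\sim_F$-equivalent to $w$. Every directed graph with $n$ vertices
arises in this way. Indeed, take $F$ with $c(F)\geq n$, and let $V$
represent $n$ unbounded classes. For the arcs
$(v_1,w_1),(v_2,w_2),\dots$, choose $p_1<q_1<p_2<q_2<\cdots$ with
$p_i\sim_Fv_i$ and $q_i\sim_Fw_i$, and collect them in $P$ and $Q$.
Quantifying over $F,V,P,Q$ thus reduces first-order satisfiability in
finite directed graphs to $\MTh(\g\alpha)$. This problem is undecidable
by Trakhtenbrot's theorem.
\qed\end{proof}

\begin{theo}\label{ckth}
A non-zero ordinal $\alpha$ carries a system for which $\MTh(\g\alpha)$
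is decidable if and only if $\alpha<\ck$.
\end{theo}

\begin{proof}
One direction is Theorem~\ref{main}. Conversely, suppose the theory is
decidable. We can then decide whether a formula defines a single vertex,
and compare the vertices defined by two such formulas. Keeping the first
formula for each vertex gives a computable well-order, whose type is
$\alpha$ by Lemma~\ref{dicho}.
\qed\end{proof}

\section{Undecidability for the standard sequences}\label{standard}

Throughout this section, the system is standard below $\e$ and arbitrary
from $\e$ on. We use the successive last exponents of an ordinal as the
cells of a tape. A cell stores the size of an exponent modulo a prime.

\subsection{Reading sizes}

Define the \emph{size} of an ordinal below $\e$ by $\|0\|=0$ and, for
normal sums, $\|\beta+\w^\gamma\|=\|\beta\|+1+\|\gamma\|$. Put
$p(x+1)=x$, and $p(x)=x[0]$ for limit $x$. For a limit $y<\e$ written as
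a normal sum, define an integer $m(y)$ and ordinals $y\st k$ by
\[
\begin{array}{lll}
m(y)=1+\|\delta\|,\quad&y\st k=\beta+\w^\delta\cdot(k+1)+1\quad
  &\text{if }y=\beta+\w^{\delta+1},\\[2pt]
m(y)=m(\gamma),&y\st k=\beta+\w^{\gamma\st k}
  &\text{if }y=\beta+\w^\gamma\text{ with $\gamma$ limit.}
\end{array}
\]
The next two lemmas are inductions on normal forms, given in the
appendix.

\begin{lemm}\label{descent}
For every limit $y<\e$ and every $k$,
\[
p^{m(y)-1}(y[k+1])=y\st k\qquad\text{and}\qquad p^{m(y)}(y[k+1])=y[k].
\]
\end{lemm}

For example, let $y=\w^{\w^2}$. The descent from $y[1]$ to $y[0]$ is
$\w^{\w\cdot2},\w^{\w+1},\w^\w$, and indeed $m(y)=2$ and
$y\st0=\w^{\w+1}$.

The map $p$ is definable and satisfies $p(x)<x$. So for fixed $k$ and
$q$, weak monadic formulas define the map $y\mapsto y\st k$, the residue
of $m(y)$ modulo $q$, and the condition $m(y)=1$.

\begin{lemm}\label{towers}
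One weak monadic formula defines the set of towers below $\alpha$ in
every $\g\alpha$. There is no arc $u\prec v$ with $u<\tw n<v<\e$.
\end{lemm}

\subsection{Simulating a machine}

Fix $n\geq3$. A \emph{configuration} of height $n$ is an ordinal $x=x_n$
given by normal sums
\[
x_0=c,\qquad x_j=\beta_j+\w^{x_{j-1}}\quad(1\leq j\leq n),
\]
where $\beta_j<\e$ and the \emph{clock} $c$ is a positive integer. The
$x_j$ are determined by $x$ and $n$, and $m(x)=c$. We put
$t_j=1+\|x_j\|$. For a second configuration $x'$, we use the same
notation with primes.

\begin{lemm}\label{sweep}
Let $x$ be a configuration of height $n$ with clock $c\geq2$, and let
$k_1,\dots,k_n\geq0$. Put $y_0=x$ and $y_j=y_{j-1}\st{k_j}$. Then
$y_0,\dots,y_{n-1}$ are limits, and $y_n=x'+1$ for a configuration $x'$
of height $n$ with clock $c-1$. Moreover $t'_j=m(y_j)$ for $j<n$, and
\begin{equation}\label{rec}
t_0=t'_0+1,\qquad
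t'_j-(k_j+1)\,t'_{j-1}=t_j-t_{j-1}\quad(1\leq j\leq n).
\end{equation}
\end{lemm}

\begin{proof}
Put $x'_0=c-1$ and $x'_j=\beta_j+\w^{x'_{j-1}}\cdot(k_j+1)$. By
induction $x'_j<x_j$, so no term of $\beta_j$ is absorbed, and $x'=x'_n$
is a configuration. Both sides of the second equation in~\eqref{rec}
equal $1+\|\beta_j\|$. The first equation is clear.

Let $C_n(z)=z$ and $C_j(z)=C_{j+1}(\beta_{j+1}+\w^z)$ for $j<n$. We show
by induction that $y_j=C_j(x'_j+1)$. This holds for $j=0$. Assume it for
some $j<n$, so that
\[
y_j=C_{j+1}\bigl(\beta_{j+1}+\w^{x'_j+1}\bigr).
\]
All sums here are normal because $x'_j+1\leq x_j$, and the exponents
surrounding $x'_j+1$ are limits. Hence $y_j$ is a limit,
$m(y_j)=1+\|x'_j\|$, and $y_j\st{k_{j+1}}=C_{j+1}(x'_{j+1}+1)$.
\qed\end{proof}

Let $\Gamma$ be a finite alphabet. Let $J,K\subseteq\Gamma^+$ and
$R\subseteq(\Gamma\times\Gamma)^+$ be regular languages, and view $R$ as
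a relation between words of equal length. Call $\ell\geq1$ \emph{good}
if there are $u_1,\dots,u_r\in\Gamma^\ell$ with $u_1\in J$, $u_r\in K$
and $(u_i,u_{i+1})\in R$ for all $i<r$.

\begin{lemm}\label{simul}
From $J,K,R$ one can compute a weak monadic formula $\theta(z)$ such
that, for all $\alpha\geq\e$ and $\ell\geq1$, we have
$\g\alpha\models\theta(\tw{(\ell+3)})$ iff $\ell$ is good.
\end{lemm}

\begin{proof}
Choose a prime $q>\max(2,|\Gamma|)$, and regard $\Gamma$ as a set of
non-zero residues modulo $q$. Let $n=\ell+2$. The \emph{row} of a
configuration of height $n$ is the word $t_2\cdots t_{n-1}$ modulo $q$.
It has length $\ell$.

We describe a nondeterministic automaton, independent of $\ell$, which
walks on the graph. From $z=\tw{(n+1)}$, it moves to any in-neighbour
$z[c-1]$. This is the configuration with clock $c$ and all $\beta_j=0$.
It then performs \emph{sweeps}. A sweep from a configuration $x$ first
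checks that $m(x)\neq1$. It then makes moves $y\mapsto y\st k$, each
with a freely chosen $k<q$, until it reaches a successor. Finally it
moves to the predecessor $x'$ of that vertex.

Lemma~\ref{sweep} describes every possible sweep. At $y_j$, for $j<n$,
the automaton reads $t'_j=m(y_j)$ modulo $q$ and computes $t_j$ modulo
$q$ by~\eqref{rec}. It only has to remember $k_j$, the two previous
residues, and whether $j$ is 0, 1 or larger. So it reads the rows of $x$
and $x'$ synchronously with finite memory. In the first sweep it checks
that the new row is in $J$. In later sweeps it checks that the old and
new rows are related by $R$. It may accept after any sweep whose new row
is in $K$. If it accepts, then $\ell$ is good.

Conversely, let $u_1,\dots,u_r$ show that $\ell$ is good. Start with
clock $r+1$. We make the $i$-th sweep write $u_i$, while preserving the
following condition modulo $q$:
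\[
t_0\equiv1\ \Longrightarrow\ t_1\equiv2 .
\]
It holds initially, since then $t_1=t_0+1$. If $t'_0\not\equiv0$, then
by~\eqref{rec} we can choose $k_1$ with $t'_1\equiv2$. If
$t'_0\equiv0$, then $t_0\equiv1$ and $t'_1\equiv t_1-t_0\equiv1$. In both
cases $x'$ satisfies the condition and $t'_1\not\equiv0$. For
$j=2,\dots,n-1$ in turn, $t'_{j-1}$ is invertible modulo $q$. So
by~\eqref{rec} some $k_j<q$ makes $t'_j$ the required letter, which is
again non-zero. The choice of $k_n$ is irrelevant. This gives an
accepting run.

All moves and tests are weak monadic definable by Lemma~\ref{descent}.
Acceptance is reachability between pairs made of a vertex and one of
finitely many states. A run visits finitely many pairs, so acceptance is
expressible in weak monadic logic.
\qed\end{proof}

\begin{theo}\label{undec}
For a system which is standard below $\e$, the theory $\MTh(\g\alpha)$
is decidable if and only if $\alpha<\e$. For $\alpha\geq\e$, even the
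weak monadic theory is $\Pi^0_2$-hard. The Turing degree of $\MTh(\g\e)$
is $\mathbf0''$.
\end{theo}

\begin{proof}
Consider a deterministic Turing machine with a distinguished state,
started at the left end of a blank one-way tape. Whether it visits this
state infinitely often is a $\Pi^0_2$-complete problem. Use words with
two tracks. The first holds the tape, head and state of the machine. The
second holds a marker which starts in the first cell and moves one cell
to the right at each step. Let $J$ describe the initial words and $R$
one step. Let $K$ require the marker to be in the last cell and the
machine to be in the distinguished state. Then $\ell$ is good iff the
machine is in this state after $\ell-1$ steps. By Lemmas~\ref{towers}
and~\ref{simul}, the problem reduces to the truth in $\g\alpha$ of
``above every tower there is a tower satisfying $\theta$''. With
Proposition~\ref{known}, this proves the first two claims.

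No arc of $\g\e$ passes over a tower. So $\g\e$ is obtained by gluing
$I,H_0,H_1,\dots$, where $H_n$ is the block induced on
$[\tw n,\tw{(n+1)}]$. By Proposition~\ref{known} and Lemma~\ref{towers},
the theories of the $H_n$ are uniformly decidable. As in the proof of
Lemma~\ref{comp}, Proposition~\ref{sum} then reduces a sentence about
$\g\e$ to a monadic sentence about a computable infinite word. By
McNaughton's determinization theorem \cite{mcn}, its truth depends only
on which states occur infinitely often in a computable run of a finite
automaton. The oracle $\mathbf0''$ decides this.
\qed\end{proof}

Braud showed that $\g\e$ is outside the pushdown hierarchy. By
Theorem~\ref{undec}, it has no monadic interpretation in any structure
with a decidable monadic theory. There is no such obstacle to
identification.

\begin{corr}\label{extend}
For every countable $\Lambda\geq\e$, the standard system extends to a
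crossing-free system on $\Lambda$ in which every covering graph is
identified.
\end{corr}

\begin{proof}
Put $\e[n]=\tw{(n+1)}$. By Lemma~\ref{towers}, $\g{\e+1}$ is a block.
Use the system of $\g{\e+1}\,B$, with $B$ as in the proof of
Theorem~\ref{main}. For $\alpha>\e$, that proof applies unchanged. For
$\alpha=\e$, say that every vertex is strictly below a tower. For
$\alpha<\e$, add $\neg\exists x\,\nu_\alpha(x)$ to the sentence of
Proposition~\ref{known}.
\qed\end{proof}

\section{Sequences for all countable ordinals}\label{all}

Braud's conjecture does not specify the domain of the system.
Corollaries~\ref{distinct} and~\ref{extend} refute it on every countable
domain. The following reading remains.
\begin{quote}
(C)\quad For every system on $\w_1$, there are $\alpha<\beta<\w_1$ with
$\MTh(\g\alpha)=\MTh(\g\beta)$.
\end{quote}
We refer to \cite{jech} for standard facts on relative constructibility
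and the L\'evy collapse.

\subsection{Distinct theories}

A set $Y\subseteq\w_1$ is \emph{reshaped} if every $\delta<\w_1$ is
countable in $L[Y\cap\delta]$. The next lemma goes back to Jensen and
Solovay \cite{js}. Its short proof is recalled in the appendix.

\begin{lemm}\label{reshape}
If $\w_1$ is not a Mahlo cardinal in $L$, there is a reshaped set.
\end{lemm}

We also need a relativized form of the argument by which Ajtai
\cite{ajtai} showed that, in $L$, second-order equivalent countable
structures of finite signature are isomorphic. Here second-order logic
quantifies over unary and binary relations.

\begin{lemm}\label{second}
If $Y$ is reshaped, the structures $(\delta,<,Y\cap\delta)$ for
$\w\leq\delta<\w_1$ have pairwise distinct second-order theories.
\end{lemm}

\begin{proof}
Let $a=Y\cap\delta$, and let $g:\w\to\delta$ be the least bijection in
the canonical well-order of $L[a]$. Fix a sufficiently large finite part
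$\sigma$ of set theory without the power set axiom, with a predicate
$\dot a$ and the axiom $V=L[\dot a]$. It can be chosen independently of
$a$ so that each transitive model $(M,\in,a)$ of $\sigma$ is a level
$L_\gamma[a]$, in which a fixed formula defines the canonical
well-order. Such a level is an initial segment of that well-order. By
condensation, some countable level satisfies $\sigma$ and contains
$\delta$ and $g$.

For $i,j<\w$, consider the following statement about an ordered set with
a unary predicate. There is a well-founded extensional model of $\sigma$
on the same domain, with an ordinal $d\supseteq\dot a$, such that
\begin{itemize}
\item $(d,\in,\dot a)$ is isomorphic to the given structure;
\item the model has a least bijection $h:\w\to d$, and $h(i)<h(j)$.
\end{itemize}
This is a second-order sentence depending only on $i$ and $j$. Evaluate
it in $(\delta,<,a)$. The transitive collapse of any witness sends $d$
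to $\delta$, $\dot a$ to $a$, and $h$ to $g$. So the sentence holds iff
$g(i)<g(j)$. The theory therefore determines a well-order of $\w$ of
type $\delta$.
\qed\end{proof}

\begin{lemm}\label{grid}
If there is a reshaped set, then some system on $\w_1$, standard below
$\e$, gives pairwise distinct monadic theories to the graphs $\g\alpha$
with $\alpha<\w_1$.
\end{lemm}

\begin{proof}
Let $\chi$ be the characteristic function of a reshaped set $Y$. The
countable limit ordinals $\geq\e$ are the ordinals
$b_\xi=\e+\w^2\cdot\xi$ and $c_{\xi,n}=b_\xi+\w\cdot(n+1)$. Give the
$b_\xi$ arbitrary sequences, and put
\[
c_{\xi,n}[0]=n,\qquad
c_{\xi,n}[k]=b_\xi+\w\cdot n+k+\chi(\xi)\quad(k\geq1).
\]
We recover $\alpha$ from $\MTh(\g\alpha)$, using formulas which do not
depend on $\alpha$. If there are only finitely many towers, then
$\alpha<\e$ and Corollary~\ref{distinct} applies. Otherwise write
$\alpha=b_\delta+\rho$ with $\rho<\w^2$.

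The vertices $b_\xi$ are definable as the limits of limit vertices which
lie above all towers. Those with infinitely many limit vertices above
them form the set $U=\{b_\xi\mid\xi<\delta\}$. The vertices at or above
some $b_\xi\notin U$ have order type $\rho$. So the theory determines
$\rho$. It also determines whether $\delta$ is finite, and its value in
that case.

Suppose $\delta$ is infinite. From a vertex $c_{\xi,n}$ we can define
$b_\xi$, the greatest vertex of this form below it, and $n$, its least
in-neighbour. Quantifiers over sets of such vertices therefore act as
quantifiers over subsets of $U\times\w$. In particular we can quantify
over a bijection $f:U\to\w$. A set $X\subseteq U\times\w$ then codes the
relation $\{(u,v)\mid(u,f(v))\in X\}$, and every binary relation on $U$
is obtained in this way. Finally, $\xi\in Y$ iff
$b_\xi+1\not\prec b_\xi+\w$. Thus $\MTh(\g\alpha)$ determines the
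second-order theory of $(\delta,<,Y\cap\delta)$, and hence $\delta$ by
Lemma~\ref{second}.
\qed\end{proof}

\subsection{Equal theories}

The converse uses the homogeneity of the L\'evy collapse, as in
Solovay's model.

\begin{lemm}\label{levy}
If $\kappa$ is Mahlo and $H$ is generic for
$\mathrm{Col}(\w,{<}\kappa)$, then \textup{(C)} holds in $V[H]$.
\end{lemm}

\begin{proof}
Write $\mathbb P_\alpha=\mathrm{Col}(\w,{<}\alpha)$ and
$H_\alpha=H\cap\mathbb P_\alpha$. For inaccessible $\alpha$, the forcing
$\mathbb P_\alpha$ has the $\alpha$-chain condition. In $V[H]$ we have
$\kappa=\w_1$.

Take a name for a system on $\kappa$. For each limit $\lambda<\kappa$
and each $n$, choose in $V$ a maximal antichain deciding $\lambda[n]$.
For fixed $\lambda$, these antichains are contained in some
$\mathbb P_{f(\lambda)}$ with $f(\lambda)<\kappa$. Let $S$ be the set of
inaccessible $\alpha<\kappa$ closed under $f$. It is stationary in $V$
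since $\kappa$ is Mahlo, and remains so in $V[H]$ by the chain
condition.

For $\alpha\in S$, the graph $\g\alpha$ belongs to $V[H_\alpha]$. Let
$r_\alpha\subseteq\w$ code its monadic theory as computed in $V[H]$. The
model $V[H]$ is an extension of $V[H_\alpha]$ by a weakly homogeneous
forcing. So the trivial condition decides each statement
$\g\alpha\models\varphi$, and $r_\alpha\in V[H_\alpha]$. By the
$\alpha$-chain condition, $r_\alpha\in V[H_\beta]$ for some
$\beta<\alpha$. By Fodor's lemma in $V[H]$, one $\beta$ serves for
uncountably many $\alpha$. But the reals of $V[H_\beta]$ form a
countable set in $V[H]$, so two of the $r_\alpha$ are equal.
\qed\end{proof}

Lemmas~\ref{reshape}, \ref{grid} and~\ref{levy} together give the status
of the conjecture.

\begin{theo}\label{conj}
Statement \textup{(C)} implies that $\w_1$ is Mahlo in $L$. In
particular it is false if $V=L$. The theory $\mathrm{ZFC}+\textup{(C)}$
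is equiconsistent with $\mathrm{ZFC}$ plus the existence of a Mahlo
cardinal.
\end{theo}

\section{Perspectives}

The bound $\e$ on decidability belongs to the standard sequences. When
the sequences may be chosen, the bound is $\ck$, and identification
extends to every countable ordinal.

The sequences of Theorem~\ref{main} are built from monadic theories
rather than from normal forms. We do not know whether a natural notation
system reaching $\e$ can have a decidable monadic theory. By
Theorem~\ref{undec}, it would have to differ from the standard one below
$\e$. For Buchholz's system, Corollary~\ref{distinct} gives distinct
theories, but we have not shown that each graph is identified by a
single sentence.

The proof of Theorem~\ref{undec} counts the length of a path modulo a
prime. It leaves open whether the first-order theory of $(\e,<,\prec)$
is decidable. The selection problem raised in \cite{braud} is not
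treated here either.

\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{comp}}

For products and limits, Duplicator plays the monadic
Ehrenfeucht--Fra\"iss\'e game separately in each pair of corresponding
blocks. In the case of a limit, she also matches the two new tops.
Bottoms and tops are constants, so her strategies agree on the glued
vertices and preserve the arcs to the new top. For $B^+$, a sentence of
rank 2 tells whether the top is a limit, and in each case the new arc
relation has a quantifier-free definition. So $\equiv_k$ is a
congruence. This also gives the decision procedure for $B^+$.

Let $B^\circ$ be $B$ without its bottom, with one unary predicate for
the top and another for the out-neighbours of the deleted bottom. Its
theory reduces to that of $B$. Form the ordered sum of a single point,
marked as a top, and of $B_0^\circ,B_1^\circ,\dots$. The gluing of
$B_0,B_1,\dots$ is definable in this sum: each vertex marked as an
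out-neighbour receives an arc from the greatest marked top strictly
below it. By Proposition~\ref{sum}, this gives the procedure for $BC$.

If all $B_n$ equal $B$, the word of theories is constant after its first
letter. So Proposition~\ref{sum} and the decidability of the monadic
theory of $\w$ decide the theory of the sum. Finally, $B^\w$ is
definable in the ordered sum of this structure and one more point, which
receives an arc from every marked top.
\qed

\subsection{Proof of Lemma \ref{descent}}

For a normal sum with $\gamma>0$, the definition of the standard system
gives $p(\beta+\w^\gamma)=\beta+\w^{p(\gamma)}$, which is again normal.
By induction, $p$ lowers the size by exactly one, so
$p^{\|\gamma\|}(\gamma)=0$. Moreover
\begin{equation}\label{lift}
p^i(\beta+\w^\gamma)=\beta+\w^{p^i(\gamma)}
\quad\text{whenever $p^i(\gamma)$ is defined.}
\end{equation}
We now use induction on $y$. If $y=\beta+\w^{\delta+1}$, then
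$y[k+1]=y[k]+\w^\delta$ is a normal sum. By~\eqref{lift}, $\|\delta\|$
steps lead to $y[k]+1=y\st k$, and one more step leads to $y[k]$. If
$y=\beta+\w^\gamma$ with $\gamma$ limit, then $m(y)=m(\gamma)$.
Applied to $y[k+1]=\beta+\w^{\gamma[k+1]}$, equation~\eqref{lift}
transfers both identities from $\gamma$ to $y$.
\qed

\subsection{Proof of Lemma \ref{towers}}

We claim that $\tw{(n+1)}$ is the only limit $y<\e$ with $y[0]=\tw n$
and $m(y)=1$. It has these properties by induction on $n$. Conversely,
let the normal sum $y=\beta+\w^\gamma$ have them. If $\gamma$ is a
successor, then $m(y)=1$ forces $\gamma=1$. So $\beta+1=\tw n$, which
gives $n=0$ and $y=\w$. If $\gamma$ is a limit, then
$\beta+\w^{\gamma[0]}=\tw n$ is a normal sum with $\gamma[0]>0$. So
$\beta=0$, $n>0$ and $\gamma[0]=\tw{(n-1)}$. Since $m(\gamma)=1$,
induction gives $\gamma=\tw n$, which proves the claim.

By Lemma~\ref{descent}, $m(y)=1$ is equivalent to $p(y[1])=y[0]$. Send a
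vertex $x$ to the least limit vertex $y$ with $y[0]=x=p(y[1])$, if there
is one. By the claim, the vertices reachable from 1 by this definable
map are exactly the towers below $\alpha$, whatever the sequences from
$\e$ on.

Finally, suppose $u\prec v$ and $u<\tw n<v<\e$. Take $i\geq n$ with
$\tw i<v\leq\tw{(i+1)}$. Equality is impossible, because the least
in-neighbour of $\tw{(i+1)}$ is $\tw i$. So $u\prec v$ crosses
$\tw i\prec\tw{(i+1)}$, contrary to Proposition~\ref{known}.
\qed

\subsection{Proof of Lemma \ref{reshape}}

The ordinal $\w_1$ is regular and not Mahlo in $L$. So there is a closed
unbounded set $C\subseteq\w_1$, consisting of 0 and limit ordinals,
which contains no uncountable regular cardinal of $L$. For $c\in C$, let
$c'$ be the next element of $C$. The intervals $[c,c+\w)$ are pairwise
disjoint. Choose $Y$ so that, for each $c\in C$, the set
$\{n<\w\mid c+n\in Y\}$ codes a well-order of $\w$ of type $c'$.

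Suppose that $\delta<\w_1$ is least such that $\delta$ is uncountable in
$L[Y\cap\delta]$. This model contains $L[Y\cap\eta]$ for all
$\eta<\delta$, so $\delta$ is its first uncountable cardinal. Hence
$\delta$ is an uncountable regular cardinal of $L$, and
$\delta\notin C$. Then $c=\max(C\cap\delta)$ satisfies
$c+\w\leq\delta<c'$. So $L[Y\cap\delta]$ contains a well-order of $\w$
of type $c'>\delta$, a contradiction.
\qed

\end{document}
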